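# Computable copies of $\ell^p$ that are not computably quasi-isometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge1$ be computable, with $p\ne2$. McNicholl showed that any c.e. set can be coded into the surjective linear isometries between two computable copies of $\ell^p$. We show that it can be coded into all quasi-isometric embeddings of one copy into the other. These maps may be nonlinear, discontinuous and non-surjective, with arbitrary distortion. We also determine which separable $L^p$-spaces are computably categorical up to linear isomorphism. Finally, we show that a computable copy of $\ell^p$ need not have a least degree of linear isomorphism, although it always has a least degree of isometry.

## 1. Introduction

Throughout, $1\le p<\infty$ is a computable real, and the scalars are real or complex. A *computable presentation*, or *copy*, of a Banach space is a sequence of generators with dense span such that the norm is computable on their rational linear combinations. These combinations are the *rational vectors*. The symbols $\ell^p$ and $L^p=L^p[0,1]$ denote the standard presentations, given by unit vectors and by indicators of dyadic intervals.

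### Previous results

Pour-El and Richards [PR] showed that any two copies of $\ell^2$ are computably linearly isometric, and that this fails for $\ell^1$. For $p\neq2$ the best results I know are the following.

- McNicholl [M1]: for every c.e. set $C$ there is a copy of $\ell^p$ such that an oracle computes a linear isometry of $\ell^p$ onto it if and only if the oracle computes $C$.
- McNicholl [M2]: $\emptyset'$ computes a surjective linear isometry between any two copies of $\ell^p$, and $\ell^p_n$ is computably categorical.
- McNicholl and Stull [MS]: every copy of $\ell^p$ has a least degree computing such an isometry, and these degrees are exactly the c.e. degrees.
- Clanin, McNicholl and Stull [CMS]: $L^p$ is computably categorical.
- Brown and McNicholl [BM]: the degrees of categoricity of $\ell^p_n\oplus_pL^p$ (for $n\ge1$) and $\ell^p\oplus_pL^p$ are $\mathbf 0'$ and $\mathbf 0''$. Franklin and McNicholl [FM] determined the degrees of individual copies of the latter space.

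See [XZ] for recent related work. All these results concern isometries, and the lower bounds rest on their rigidity. The copies constructed in [M1] and [MS] are in fact computably *linearly isomorphic* to $\ell^p$. In [M1], for example, the generators are the images of the unit vectors under an invertible rank-one perturbation of the identity. These results therefore leave open whether all copies of $\ell^p$ are computably linearly isomorphic.

### New results

A map $F$ between normed spaces is a *$D$-quasi-isometric embedding* if
$$D^{-1}\|x-y\|-D\le\|F(x)-F(y)\|\le D\|x-y\|+D\qquad\text{for all }x,y.$$
It is a *quasi-isometric embedding* if this holds for some $D\ge 1$. Examples include linear isomorphic embeddings, bi-Lipschitz embeddings, and uniform homeomorphisms between Banach spaces.

An oracle $X$ *coarsely computes* $F$ if, given a rational vector $v$, it computes a rational vector within a fixed distance of $F(v)$. This is weaker than computing $F$.

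**Theorem A.** *Let $p\ne2$ and let $C$ be c.e. There is a computable presentation $B_C$ of $\ell^p$ such that, for every oracle $X$, the following are equivalent.*

1. *$X$ computes $C$.*
2. *$X$ computes a linear isometry of $B_C$ onto $\ell^p$.*
3. *$X$ coarsely computes a quasi-isometric embedding of $B_C$ into $\ell^p$.*

The main theorem of [M1] is the existence of a copy satisfying (1)⇔(2). The implication (3)⇒(1) is new. To my knowledge it is new even for surjective linear isomorphisms. Section 7 shows that quasi-isometric embeddings cannot be replaced by homeomorphisms, even ones that are bi-Hölder on bounded sets.

Every separable $L^p$-space is isometric to one of $\ell^p_n$, $\ell^p_n\oplus_pL^p$ (where $n\ge0$), $\ell^p$, or $\ell^p\oplus_pL^p$. The first two types have finitely many atoms.

**Theorem B.** *The computable presentations of a separable $L^p$-space are all computably linearly isomorphic to each other if and only if $p=2$ or the space has finitely many atoms.*

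Thus, for $p\neq 2$, the isometric non-categoricity of $\ell^p_n\oplus_pL^p$ disappears when distortion is allowed, while that of $\ell^p$ and $\ell^p\oplus_pL^p$ remains. The next theorem shows that the McNicholl–Stull theorem fails for linear isomorphisms.

**Theorem C.** *For $p\ne2$ there is a computable presentation $B$ of $\ell^p$ such that the degrees computing a linear isomorphism of $B$ onto $\ell^p$ have no least element. The same holds for the degrees coarsely computing a quasi-isometric embedding of $B$ into $\ell^p$.*

## 2. Preliminaries

A bounded linear map is $X$-computable exactly when it sends the generators to an $X$-computable sequence. The inverse of an $X$-computable linear isomorphism is $X$-computable, by searching for approximate preimages.

We use the finite Ramsey theorem, Khintchine's inequality, and the Poincaré inequality on the sphere. The last says that a $1$-Lipschitz real function on the unit sphere of $\mathbb R^N$ has variance at most $1/(N-1)$.

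Sections 5 and 7 also use two theorems of [CMS].

**(N)** Every computable presentation of a nonzero nonatomic $L^p$-space is computably linearly isometric to $L^p$.

**(D)** If $p\ne2$, every computable presentation of a nonzero $L^p$-space has a computable *disintegration*. This is a computable, linearly dense family of nonzero vectors $\phi(\nu)$, indexed by a c.e. tree, with two properties: incomparable nodes carry disjointly supported vectors, and the vector at each nonterminal node is the sum of the vectors at its children.

## 3. A finite obstruction to embedding Euclidean spaces

For $p\ne2$, the space $\ell^2$ has no quasi-isometric embedding into $\ell^p$. This follows from the approximate midpoint method when $p<2$, and is due to Kalton and Randrianarivony when $p>2$; see [KR]. Finite-dimensional Euclidean spaces, however, embed almost isometrically. We need an obstruction involving only a bounded number of finite-dimensional extensions.

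We write $|\cdot|$ for the Euclidean norm and regard $\mathbb R^s\subset\mathbb R^{s+1}$. Let $P_M$ be the projection of $\ell^p$ onto its first $M$ coordinates.

**Proposition 1.** *Let $p\ne2$ and let $D\ge1$ be an integer. There are positive integers $k,R$ and a computable function $\Phi:\mathbb N^2\to\mathbb N$, with $\Phi(s,M)>s$, having the following property. There do not exist integers*
$$0=s_0<\dots<s_k,\qquad 0=M_0\le\dots\le M_k$$
*and a $D$-quasi-isometric embedding $F:\mathbb R^{s_k}\to\ell^p$ such that, for $1\le i\le k$,*

- **(a)** $s_i\ge\Phi(s_{i-1},M_{i-1})$;
- **(b)** $\|(I-P_{M_i})F(x)\|\le D$ *whenever $x\in\mathbb R^{s_i}$ and $|x|\le R$.*

We begin with a form of Milman's concentration argument (see [MiS]).

**Lemma 2.** *Let $L\ge2$, $K\ge 1$ and $N>KL^3+1$ be integers. Colour the sphere of radius $L$ in $\mathbb R^N$ with $K$ colours. There are orthonormal vectors $u,v$ and a colour class such that every point*
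$$w(t)=L\big(\cos(2\pi t/L)\,u+\sin(2\pi t/L)\,v\big),\qquad t\in\mathbb Z/L\mathbb Z,$$
*is at distance less than $1$ from that class.*

*Proof.* Rescale to the unit sphere, with uniform probability $\mathbb P$. The closure $A$ of some colour class has $\mathbb P(A)\ge1/K$. Put $f=\operatorname{dist}(\cdot,A)$ and $Z=\{f\ge1/L\}$. Then
$$\frac{\mathbb P(A)\mathbb P(Z)}{L^2}\le\frac12\iint|f(x)-f(y)|^2\,d\mathbb P\,d\mathbb P=\operatorname{Var}f\le\frac1{N-1}.$$
Hence $\mathbb P(Z)<1/L$. With positive probability, a randomly rotated regular $L$-gon on a great circle has no vertex in $Z$. ∎

*Proof of Proposition 1.* We will find $m$ orthogonal increments whose images are almost disjointly supported. The image of their sum must then have size comparable to both $m^{1/2}$ and $m^{1/p}$.

Choose the following constants in order.

- An integer $m$ with $m^{|1/p-1/2|}>8D^2$.
- A number $\eta>0$ with $\eta+\big(2p\eta(8D)^{p-1}\big)^{1/p}\le 1/(mD)$.
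- An integer $k$ such that every colouring of the pairs from $\{1,\dots,k\}$ with $\lfloor8D/\eta\rfloor+1$ colours has a homogeneous set of size $2m$.
- An integer $Q\ge\max(2,D^2,8D/\eta)$.

Put $L_i=Q^{k+1-i}$ for $1\le i\le k+1$, and set
$$R=2L_1,\qquad \Gamma=\prod_{i=1}^k\mathbb Z/L_i\mathbb Z,$$
$$K(s,M)=(13DR)^{2M(3R)^s|\Gamma|},\qquad \Phi(s,M)=s+K(s,M)R^3+2.$$

Suppose $F$, $s_i$ and $M_i$ satisfy (a) and (b). Write $\Pi_i=P_{M_i}$, and let $H_i$ be the orthogonal complement of $\mathbb R^{s_{i-1}}$ in $\mathbb R^{s_i}$.

**Step 1: a discrete torus.** We choose polygons $w_i:\mathbb Z/L_i\mathbb Z\to H_i$ of the form in Lemma 2, with $L=L_i$, so that the map
$$G(t)=F\Big(\sum_{i=1}^kw_i(t_i)\Big),\qquad t\in\Gamma,$$
satisfies
$$\|\Pi_{i-1}(G(t)-G(t'))\|\le7D\quad\text{whenever $t,t'$ differ only in coordinate $i$.}\tag{1}$$

We choose them in the order $w_k,w_{k-1},\dots,w_1$. Suppose $w_j$ has been chosen for all $j>i$. Let $Y$ be the set of sums $\sum_{j>i}w_j(t_j)$, so $|Y|\le|\Gamma|$. Let $\mathcal N$ be a $1$-net in the $R$-ball of $\mathbb R^{s_{i-1}}$ with at most $(3R)^{s_{i-1}}$ points.

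For $x\in\mathcal N$, $y\in Y$ and $w\in H_i$ with $|w|=L_i$, we have $|x+w+y|\le2R$. So the vector
$$\Pi_{i-1}\big(F(x+w+y)-F(0)\big)$$
lies in the ball of radius $3DR$ in a normed space of real dimension at most $2M_{i-1}$. By the usual volume bound, this ball has a partition into at most $(13DR)^{2M_{i-1}}$ pieces of diameter at most $1$. Colour $w$ by recording, for each pair $(x,y)$, the piece containing this vector. This uses at most $K(s_{i-1},M_{i-1})$ colours. By (a), Lemma 2 applies in $H_i$ and gives $w_i$.

Now (1) holds for this $i$, however the remaining polygons are chosen. Indeed, $\sum_{j<i}w_j(t_j)$ is within $1$ of some $x\in\mathcal N$. Also $w_i(t_i)$ and $w_i(t_i')$ are within $1$ of two points of the same colour. Making these replacements changes each of $G(t)$ and $G(t')$ by at most $3D$. So the left side of (1) is at most $6D+1\le7D$.

Next, apply (b) to $\sum_{i\le j}w_i(t_i)$. Since $\big|\sum_{i>j}w_i(t_i)\big|\le2L_{j+1}$, we get
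$$\|(I-\Pi_j)G(t)\|\le2D+2DL_{j+1}\le4DL_j/Q\qquad(1\le j\le k).\tag{2}$$

**Step 2: difference quotients.** For $i<j\le k$, adding $L_j$ to $t_i$ moves $w_i(t_i)$ by the distance
$$2L_i\sin(\pi L_j/L_i)\in[4L_j,7L_j].$$
The spaces $H_i$ are orthogonal, and $L_j\ge D^2$. Therefore, if $t'$ is obtained from $t$ by adding $L_j$ to $r\ge1$ distinct coordinates of index less than $j$, then
$$\frac{3\sqrt r}{D}\le\frac{\|G(t')-G(t)\|}{L_j}\le8D\sqrt r.\tag{3}$$

Let $\gamma_i$ be the $i$th standard generator of $\Gamma$. For $i<j\le k$ put
$$d_{i,j}(t)=\frac{G(t+L_j\gamma_i)-G(t)}{L_j}.$$
For functions $z:\Gamma\to\ell^p$ use the translation-invariant norm
$$\|z\|_\Gamma=\Big(\frac1{|\Gamma|}\sum_{t\in\Gamma}\|z(t)\|^p\Big)^{1/p}.$$
By (3), (1) and (2), respectively,
$$\frac3D\le\|d_{i,j}\|_\Gamma\le8D,\qquad\|\Pi_{i-1}d_{i,j}\|_\Gamma\le\eta,\qquad\|(I-\Pi_j)d_{i,j}\|_\Gamma\le\eta.\tag{4}$$

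If $i<j\le l\le k$, telescoping shows that $d_{i,j}$ is an average of $L_j/L_l$ translates of $d_{i,l}$. Hence
$$\|\Pi_jd_{i,l}\|_\Gamma\ge\|\Pi_jd_{i,j}\|_\Gamma\ge\|d_{i,j}\|_\Gamma-\eta.\tag{5}$$

**Step 3: stabilising the norms.** As in coarse differentiation arguments, we pass to scales at which these norms are nearly constant. Colour each pair $i<j$ by $\lfloor\|d_{i,j}\|_\Gamma/\eta\rfloor$, and take a homogeneous set
$$i_1<j_1<i_2<j_2<\dots<i_m<j_m=:l.$$
By (5) and homogeneity,
$$\|\Pi_{j_a}d_{i_a,l}\|_\Gamma\ge\|d_{i_a,l}\|_\Gamma-2\eta\qquad(1\le a\le m).$$
The $p$th power of the norm is additive over disjoint sets of coordinates. So the mean value theorem gives
$$\|(I-\Pi_{j_a})d_{i_a,l}\|_\Gamma^p=\|d_{i_a,l}\|_\Gamma^p-\|\Pi_{j_a}d_{i_a,l}\|_\Gamma^p\le2p\eta(8D)^{p-1}.\tag{6}$$

Define
$$z_a(t)=d_{i_a,l}\Big(t+L_l\sum_{b<a}\gamma_{i_b}\Big),\qquad z_a'=(\Pi_{j_a}-\Pi_{i_a-1})z_a.$$
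By (4), (6) and the choice of $\eta$,
$$\|z_a-z_a'\|_\Gamma\le\frac1{mD},\qquad \frac2D\le\|z_a'\|_\Gamma\le8D.$$
The functions $z_a'$ take values in pairwise disjoint blocks of coordinates, because $j_a\le i_{a+1}-1$. It follows that
$$\frac{m^{1/p}}D\le\Big\|\sum_az_a\Big\|_\Gamma\le9Dm^{1/p}.$$

On the other hand, $\sum_az_a(t)=\big(G(t+L_l\sum_a\gamma_{i_a})-G(t)\big)/L_l$. So (3) gives
$$\frac{3\sqrt m}D\le\Big\|\sum_az_a\Big\|_\Gamma\le8D\sqrt m.$$
Together these estimates imply $m^{|1/p-1/2|}\le8D^2$, contrary to the choice of $m$. ∎

## 4. Proof of Theorem A

As in [MS], we split atoms when numbers enter $C$. Here the number of pieces records the stage of entry.

Let $h_t(n)$ be a computable array of natural numbers that is nondecreasing in $t$, has $h_0(n)=0$, and has a finite limit $h(n)$ for each $n$. Define
$$B(h)=\Big(\bigoplus_nL^p\big(\{\pm1\}^{h(n)}\big)\Big)_p,$$
where each cube has its uniform probability measure. Let $r_{n,j}$ be the $j$th coordinate function on the $n$th cube.

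As generators, take an effective enumeration of the Walsh functions $\prod_{j\in A}r_{n,j}$, for $n\in\mathbb N$ and $A\subseteq\{1,\dots,h(n)\}$. The empty product is the constant $1$ on the $n$th cube. The norm of a combination of generators can be computed using only the coordinates it mentions. So $B(h)$ is a computable presentation of $\ell^p$.

An oracle for $h$ can list, without repetition, the normalised indicators of the points of all the cubes. It therefore computes a linear isometry of $B(h)$ onto $\ell^p$.

**Lemma 3.** *Let $p\ne2$, and suppose $X$ coarsely computes a quasi-isometric embedding $F:B(h)\to\ell^p$. There are $k\ge1$ and partial $X$-computable functions $\sigma_0\equiv0,\sigma_1,\dots,\sigma_k$ with the following property. Whenever $\sigma_0(n),\dots,\sigma_i(n)$ are all defined and at most $h(n)$, we have $i<k$ and $\sigma_{i+1}(n)$ is defined.*

*Proof.* For $x\in\mathbb R^{h(n)}$ put $F_n(x)=F\big(\sum_jx_jr_{n,j}\big)$. By Khintchine's inequality, there is an integer $D\ge3$ such that every $F_n$ is a $(D/3)$-quasi-isometric embedding. Enlarge $D$ so that the error of the coarse computation is at most $D/3$. Take $k,R,\Phi$ from Proposition 1.

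On input $n$, set $s_0=M_0=0$ and do the following for $i=1,\dots,k$.

1. Define $\sigma_i(n)=s_i=\Phi(s_{i-1},M_{i-1})$.
2. Wait for a stage $t$ with $h_t(n)\ge s_i$.
3. Compute a finite rational $1$-net of the $R$-ball of $\mathbb R^{s_i}$, and use $X$ to approximate $F_n$ on this net. The approximations are finitely supported. Choose $M_i\ge M_{i-1}$ so that they all lie in the range of $P_{M_i}$.

After step 3, every $x$ in that ball satisfies
$$\|(I-P_{M_i})F_n(x)\|\le 2D/3+D/3=D.$$
The procedure can stall only in step 2, and only if $s_i>h(n)$. If $s_k\le h(n)$, then the restriction of $F_n$ to $\mathbb R^{s_k}$ contradicts Proposition 1. ∎

*Proof of Theorem A.* Fix a computable enumeration $(C_t)$ of $C$. Let $h_t(n)$ be the least $s$ with $C_s\cap[0,n)=C_t\cap[0,n)$. Then $h(n)$ is the stage at which $C\cap[0,n)$ settles. Put $B_C=B(h)$.

Since $C$ computes $h$, (1) implies (2). Clearly (2) implies (3).

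Assume (3), and apply Lemma 3. Let $E_i$ be the set of $n$ for which $\sigma_0(n),\dots,\sigma_i(n)$ are defined and at most $h(n)$. Each $E_i$ is $X$-c.e., $E_0=\mathbb N$, and $E_k=\emptyset$. Fix $i<k$ with $E_i$ infinite and $E_{i+1}$ finite, and fix a bound $n_0$ for $E_{i+1}$. For every $n\in E_i$ with $n>n_0$, the value $\sigma_{i+1}(n)$ is defined and exceeds $h(n)$.

Given $x$, use $X$ to find such an $n$ with $n>x$. Then $x\in C$ if and only if $x\in C_{\sigma_{i+1}(n)}$. So $X$ computes $C$. ∎

**Corollary 4.** *Let $p\ne2$.*

1. *An oracle computes linear isomorphisms between all pairs of copies of $\ell^p$ if and only if it computes $\emptyset'$. The same holds for bi-Lipschitz embeddings, uniform homeomorphisms and quasi-isometric embeddings.*
2. *There are infinitely many copies of $\ell^p$, none of which has a computable quasi-isometric embedding into another.*

*Proof.* For (1), combine Theorem A for $C=\emptyset'$ with the upper bound of [M2].

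For (2), suppose $B_C$ has a computable quasi-isometric embedding into $B_A$. Composing it with an $A$-computable isometry onto $\ell^p$ shows that $C\le_TA$. Now use infinitely many pairwise Turing incomparable c.e. sets. ∎

## 5. Proof of Theorem B

For a computable probability measure $\mu$ on $2^{\mathbb N}$, we present $L^p(\mu)$ by the indicators of clopen sets.

**Lemma 5.** *If $p\ne2$, every computable presentation of a nonzero $L^p$-space is computably linearly isometric to such an $L^p(\mu)$.*

*Proof.* Take a disintegration $\phi$ from (D), scaled so that its root vector $f$ has norm $1$. Then $\phi(\nu)=f1_{A_\nu}$, where the sets $A_\nu$ are nested or disjoint according to the tree order. Consequently the indicator of any Boolean combination of these sets, taken within the support of $f$, is effectively an integer combination of the $1_{A_\nu}$.

List the sets as $A_0,A_1,\dots$, and put $\pi(\omega)=(1_{A_n}(\omega))_n$. Let $\mu$ be the image under $\pi$ of the probability measure with density $|f|^p$. The map $g\mapsto f\cdot(g\circ\pi)$ is a linear isometry from $L^p(\mu)$ into the given space. It is onto because its range contains every $\phi(\nu)$. It sends indicators of clopen sets to uniformly computable vectors. So both the map and $\mu$ are computable. ∎

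### The categorical cases

The case $p=2$ is in [PR]. In finite dimension, map a basis of rational vectors to a basis of rational vectors.

Now let $p\ne2$, and let $B$ be an infinite-dimensional presentation with finitely many atoms. By Lemma 5 we may assume $B=L^p(\mu)$. Linear isometries preserve disjointness when $p\ne2$, so $\mu$ also has finitely many atoms. Write $\approx$ for computable linear isomorphism. We prove $B\approx L^p$ by Pełczyński's decomposition method [P].

The complement of the atoms is open and has positive measure. So it contains a clopen set $A$ of positive measure. By (N),
$$B\approx L^p(\mu|_A)\oplus L^p(\mu|_{A^c})\approx L^p\oplus L^p(\mu|_{A^c}).$$
Since $L^p\approx L^p\oplus L^p$, it follows that $B\approx L^p\oplus B$.

Let $\lambda$ be Lebesgue measure on $[0,1]$. By (N), $L^p(\mu\times\lambda)\approx L^p$. Integration in the second variable is a computable projection $E$ onto $B$. Its kernel $W$ is computably presented by the images of the generators under $I-E$. Hence $L^p\approx B\oplus W$.

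Write $\ell^p(Z)$ for the $\ell^p$-sum of countably many copies of $Z$. Applying the last isomorphism in each coordinate and shifting coordinates gives
$$L^p\approx\ell^p(L^p)\approx\ell^p(B)\oplus\ell^p(W)\approx B\oplus\ell^p(B)\oplus\ell^p(W)\approx B\oplus L^p\approx B.$$

### The non-categorical cases

Theorem A handles $\ell^p$. The space $L^p$ embeds computably into the standard presentation of $\ell^p\oplus_pL^p$. So the following proposition completes the proof of Theorem B.

**Proposition 6.** *For $p\ne2$, there is a computable presentation of $\ell^p\oplus_pL^p$ into which $L^p$ has no computable linear isomorphic embedding.*

We need a quantitative lemma in the style of Kadec and Pełczyński [KP]. Let $T:L^p\to L^p$ be linear, with
$$\|y\|\le\|Ty\|\le D\|y\|\qquad\text{for all }y.\tag{7}$$
Given $\varepsilon>0$, call a set $V$ *good for* a unit vector $y$ if
$$\|1_VTy\|>\tfrac12\quad(\text{when }p<2),\qquad\qquad\|1_{V^c}Ty\|<\varepsilon\quad(\text{when }p>2).$$

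**Lemma 7.** *From positive rationals $D,\varepsilon,\delta$ one can compute an integer $N=N(D,\varepsilon,\delta)$ with the following property. If $T$ satisfies (7) and $y_1,\dots,y_N$ are disjointly supported unit vectors, then for some $j$ and $K$ the set $\{|Ty_j|>K\}$ has measure less than $\delta$ and is good for $y_j$.*

*Proof.* Choose an integer $K$ with $(D/K)^p<\delta$. Each set $V_j=\{|Ty_j|>K\}$ then has measure less than $\delta$. Put $u_j=1_{V_j}Ty_j$ and $b_j=Ty_j-u_j$, so $|b_j|\le K$. Suppose that no $V_j$ is good for $y_j$. Let $\mathbb E$ denote the average over signs.

If $p<2$, then for scalars $a_j$,
$$\mathbb E\Big|\sum\pm a_j\Big|^p\le\Big(\sum|a_j|^2\Big)^{p/2}\le\sum|a_j|^p.$$
Apply this pointwise to the $u_j$ and to the $b_j$. By Minkowski's inequality,
$$N^{1/p}\le\Big(\mathbb E\Big\|\sum\pm Ty_j\Big\|^p\Big)^{1/p}\le\tfrac12N^{1/p}+K\sqrt N.$$

If $p>2$, then $\varepsilon^p\le\|b_j\|^p\le K^{p-2}\|Ty_j\|_2^2$. Therefore
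$$N\varepsilon^pK^{2-p}\le\mathbb E\Big\|\sum\pm Ty_j\Big\|_2^2\le D^2N^{2/p}.$$

In either case we can compute an $N$ for which the inequality fails. ∎

*Proof of Proposition 6.* We build refining finite partitions of $[0,1)$ into dyadic intervals, called *cells*, starting from the trivial partition. At each stage some cells may be permanently *frozen*. Then every unfrozen cell is bisected. The total measure of the frozen cells will be at most $1/2$.

Let $B\subseteq L^p$ be the closed span of the indicators of all cells, listed in order of appearance. This is a computable presentation of the $L^p$-space of the $\sigma$-algebra generated by the cells.

For each program $e$ and integer $D\ge1$ we run a strategy. It will ensure that $e$ does not compute a linear map $T:L^p\to B$ satisfying (7). Assign the strategies computable positive rational budgets with sum at most $1/2$. Dovetail them, performing finitely many steps at each stage. A computation that mentions a generator not yet listed waits for it to appear.

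**Parameters.** By Khintchine's inequality, there is an integer $\kappa$, depending only on $p$, with the following property. If $y_1,\dots,y_k$ are unit vectors that are real combinations of pairwise disjoint sets of Rademacher functions on one interval, then
$$\sqrt k/\kappa\le\Big\|\sum\pm y_i\Big\|\le\kappa\sqrt k.\tag{8}$$
The strategy for $(e,D)$, with budget $\beta$, chooses $k\ge4$ with $k^{|1/p-1/2|}>4D\kappa$. It sets $\varepsilon=1/k$ and $J_k=1$. For $i=k,\dots,1$ it defines
$$\delta_i=\frac\beta{kJ_i},\qquad J_{i-1}=J_i+N(D,\varepsilon,\delta_i).$$

**The strategy.** Start with $J_0$ disjoint dyadic intervals in the domain of $T$, and perform rounds $i=1,\dots,k$.

At the start of round $i$, there are $J_{i-1}$ surviving intervals. Let $W_i$ be the union of the cells that this strategy has declared frozen so far. Search for $J_i$ of the surviving intervals and, for each of them, a vector $y$ and a set $V$ such that:

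- $y$ is a normalised rational combination of Rademacher functions on that interval, none of which was used in an earlier round;
- $\|1_{W_i}Ty\|<\varepsilon$;
- $V$ is a finite union of cells, has measure less than $\delta_i$, and is good for $y$.

The norm conditions are strict inequalities, so the search can be carried out using the approximations supplied by $e$. If it succeeds, freeze all current cells contained in the chosen sets $V$, and keep only the chosen intervals.

Whatever $e$ does, each round freezes measure at most $J_i\delta_i=\beta/k$. So the strategy stays within its budget.

**Every round ends.** Suppose $e$ computes a linear map $T:L^p\to B$ satisfying (7). Elements of $B$ are constant on frozen cells, so $y\mapsto1_{W_i}Ty$ has finite rank. Each surviving interval therefore carries a vector $y$ satisfying the first two conditions.

These vectors are disjointly supported. By Lemma 7, at least $J_i$ of them have good sets of measure less than $\delta_i$. These sets belong to the $\sigma$-algebra generated by the cells. We can approximate them by finite unions of cells while preserving the strict inequalities. So the search succeeds.

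**The contradiction.** One interval survives all $k$ rounds. Let $y_i,V_i$ be its data from round $i$. The sets $U_i=V_i\setminus W_i$ are pairwise disjoint, and (8) holds.

If $p<2$, then $\|1_{U_i}Ty_i\|>1/2-\varepsilon\ge1/4$. By convexity, $\mathbb E\big|\sum_j\pm Ty_j\big|^p\ge|Ty_i|^p$ pointwise. Integrating over the sets $U_i$ gives
$$\tfrac14k^{1/p}\le\Big(\mathbb E\Big\|\sum\pm Ty_j\Big\|^p\Big)^{1/p}\le D\kappa\sqrt k.$$

If $p>2$, then $\|Ty_i-1_{U_i}Ty_i\|<2\varepsilon$. Hence
$$\sqrt k/\kappa\le\Big\|\sum Ty_i\Big\|\le Dk^{1/p}+2\le3Dk^{1/p}.$$

Both conclusions contradict the choice of $k$. Every linear isomorphic embedding has a rational multiple satisfying (7) for some $D$. So no such embedding of $L^p$ into $B$ is computable.

**The isometry type.** The frozen cells are atoms. Outside their union the cells shrink to points, so the remaining part is nonatomic, and it has measure at least $1/2$. There are infinitely many frozen cells. Otherwise some dyadic interval would miss them all, and rescaling onto it would computably embed $L^p$ into $B$. Thus $B$ is isometric to $\ell^p\oplus_pL^p$. ∎

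## 6. Proof of Theorem C

By the Friedberg–Muchnik method, there is a uniformly c.e. sequence $(A_j)$ in which no term is computable from the join of the others [S, Chapter VII]. Put $C_k=\bigoplus_{j\ge k}A_j$. Then $C_{k+1}<_TC_k$, and $C_k$ computes $C_j$ uniformly for $j\ge k$. Enumerate these sets uniformly, with nothing entering at stage $0$.

Index the summands in Section 4 by nonempty tuples $a=(a_1,\dots,a_k)$ of natural numbers. For a tuple of length $k$, let $h_t(a)$ be the last stage $\le t$ at which some $a_i$ enters $C_k$, or $0$ if there is none. Put $B=B(h)$.

We show that both classes of oracles in Theorem C equal
$$\{X: X\ge_TC_k\text{ for some }k\}.$$
This class has no least degree, because the degrees of the $C_k$ strictly decrease.

**An embedding computes some $C_k$.** Suppose $X$ coarsely computes a quasi-isometric embedding $B\to\ell^p$. Take $k$ and $\sigma_0,\dots,\sigma_k$ from Lemma 3.

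Given $N$ and $t$, compute for each $a\in[0,N)^k$ the values $\sigma_0(a),\sigma_1(a),\dots$, up to and including the first that exceeds $h_t(a)$. Lemma 3 shows that this terminates. Let $f(N,t)$ exceed $t$ and all these values. Then $f$ is a total $X$-computable function.

An *$N$-chain of length $i$* is a sequence $0=t_0<t_1<\dots<t_i$ such that, for $1\le j\le i$, we have $t_j\ge f(N,t_{j-1})$ and some $a_j<N$ enters $C_k$ at stage $t_j$.

No chain has length $k$. Otherwise the tuple $a=(a_1,\dots,a_k)$ would satisfy $h_{t_j}(a)=t_j$ for every $j$. Induction would give $\sigma_j(a)\le t_j\le h(a)$ for all $j\le k$, contradicting Lemma 3.

Let $i$ be largest such that infinitely many $N$ have a chain of length $i$. For all sufficiently large $N$ and every $N$-chain of length $i$, the set $C_k\cap[0,N)$ has settled by stage $f(N,t_i)$. Since $X$ can search for such chains, it computes $C_k$.

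**Each $C_k$ computes an isomorphism.** The set $C_k$ computes $h$ on tuples of length greater than $k$. So it computes an isometry of the sum of those summands onto $\ell^p$. It remains to show that the sum of the other summands is computably isomorphic to $\ell^p$.

In each of these summands, $h_t(a)$ takes successive values $0=t_0<\dots<t_r$ with $r\le k$. Let $E_j$ be conditional expectation on the first $t_j$ coordinates. The map
$$g\mapsto\big(E_0g,\ (E_1-E_0)g,\ \dots,\ (E_r-E_{r-1})g\big)$$
is an isomorphism onto the $\ell^p$-sum of the ranges, with constants depending only on $k$. The range of $E_0$ is one-dimensional. Each other range is isometric to an $\ell^p$-sum of copies of a hyperplane $\{x\in\ell^p_d:\sum x_i=0\}$.

These hyperplanes are uniformly isomorphic to $\ell^p_{d-1}$. Indeed, for any two norm-one functionals there is a unit vector on which both have modulus at least $1/4$. Both kernels are then $5$-isomorphic to the quotient by the span of that vector.

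So, for an absolute constant $c$, each range has a basis of rational vectors equivalent to the unit vector basis of the corresponding $\ell^p_n$, with upper and lower constants less than $c$. In finite dimension this condition is semidecidable. We can therefore find such a basis as soon as the corresponding increase of $h_t(a)$ occurs. Listing all these basis vectors, together with the constant function of each summand, gives a computable isomorphism from $\ell^p$ onto the sum. ∎

## 7. Limits of Theorem A

For embeddings, the direction in Theorem A matters. The constant functions on the cubes give a computable linear isometric embedding of $\ell^p$ into $B_C$.

Some metric control on the maps is also necessary.

**Proposition 8.** *Every computable presentation of an infinite-dimensional $L^p$-space admits a homeomorphism onto $\ell^p$ which, together with its inverse, is computable and Hölder on bounded sets.*

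*Proof.* For $p=2$ this follows from [PR]. Otherwise, by Lemma 5, we may assume that the presentation is $L^p(\mu)$.

The Mazur map $f\mapsto\operatorname{sgn}(f)|f|^{p/2}$ is a bijection from $L^p(\mu)$ onto $L^2(\mu)$. It and its inverse are Hölder on bounded sets [BL, §9.1]. By homogeneity, both have computable moduli of continuity on balls. Both send rational step functions to uniformly computable vectors. Hence both are computable.

By [PR], $L^2(\mu)$ is computably linearly isometric to $\ell^2$. Compose these maps with the Mazur map from $\ell^2$ onto $\ell^p$. ∎

## References

- **[BL]** Y. Benyamini and J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, Vol. 1, AMS, 2000.
- **[BM]** T. A. Brown and T. H. McNicholl, *Analytic computable structure theory and $L^p$-spaces part 2*, arXiv:1801.00355.
- **[CMS]** J. Clanin, T. H. McNicholl and D. M. Stull, *Analytic computable structure theory and $L^p$ spaces*, Fund. Math. 244 (2019), 255–285.
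- **[FM]** J. N. Y. Franklin and T. H. McNicholl, *Degrees of and lowness for isometric isomorphism*, arXiv:1911.05899.
- **[KP]** M. I. Kadec and A. Pełczyński, *Bases, lacunary sequences and complemented subspaces in the spaces $L_p$*, Studia Math. 21 (1962), 161–176.
- **[KR]** N. J. Kalton and N. L. Randrianarivony, *The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$*, Math. Ann. 341 (2008), 223–237.
- **[M1]** T. H. McNicholl, *A note on the computable categoricity of $\ell^p$ spaces*, arXiv:1412.2288.
- **[M2]** T. H. McNicholl, *Computable copies of $\ell^p$*, Computability 6 (2017), 391–408.
- **[MS]** T. H. McNicholl and D. M. Stull, *The isometry degree of a computable copy of $\ell^p$*, arXiv:1605.00641.
- **[MiS]** V. D. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.
- **[P]** A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. 19 (1960), 209–228.
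- **[PR]** M. B. Pour-El and J. I. Richards, *Computability in Analysis and Physics*, Springer, 1989.
- **[S]** R. I. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.
- **[XZ]** R. Xie and X. Zhao, *Computable presentations of separable Lebesgue spaces*, arXiv:2610.30565.
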